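\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tos}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{On cyclic monotonicity of finite order\\ and Gossez type (D) operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Subdifferentials are of Gossez type (D) in every Banach space. We show
  that this does not depend on having a potential: a maximal monotone
  operator whose domain has an interior point is of type (D) as soon as it
  is $3$-cyclically monotone, or satisfies a weaker sector condition. For
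  such operators, approximate forms of the Browder--Minty and
  Hartman--Stampacchia theorems hold without reflexivity. The proof uses
  Ramsey's theorem and a new characterization of type (D). An example in
  $c_0$ shows that the sector condition alone is not sufficient. We also
  prove that a Fr\'echet differentiable monotone map is of type (D) if and
  only if all its derivatives are.
\end{abstract}

\section{Introduction}

Throughout, $X\neq\{0\}$ is a real Banach space, regarded as a subspace of
its bidual $X^{**}$, and $\inner{\cdot}{\cdot}$ is the pairing of $X^*$ with
either of these spaces. An operator $T:X\tos X^*$ is identified with its
graph, and $D(T)$ and $R(T)$ are its domain and range. It is
\emph{$n$-cyclically monotone} if
\[
 \sum_{i=1}^n\inner{x_i-x_{i+1}}{x_i^*}\geq0
 \qquad\text{whenever } (x_i,x_i^*)\in T,\quad x_{n+1}=x_1 .
\]
For $n=2$ this is \emph{monotonicity}. A monotone operator without proper
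monotone extensions is \emph{maximal monotone}.

The maximal monotone operators which satisfy the above inequality for every
$n$ are the subdifferentials of proper lower semicontinuous convex
functions~\cite{roc-sub}. Gossez~\cite{gos71} isolated an approximation
property of subdifferentials, now called type (D), which allows much of the
reflexive theory to be carried over to arbitrary spaces. Marques Alves and
Svaiter~\cite{ms} proved that type (D) is equivalent to Simons' condition
(NI)~\cite{sim96}. The class of Fitzpatrick and Phelps was later found to be
the same class~\cite{bbwy-fp}.

The inequality for $n=2$ is far from enough. Gossez~\cite{gos72} gave an
everywhere defined coercive maximal monotone operator whose range is not
norm dense. Many other operators not of type (D) are
known~\cite{bs,bbwy-con}, and Yang~\cite{yang} has recently shown that even
Rockafellar's sum theorem can fail; see also~\cite{bot}. It is thus important
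to know which operators are of type (D). For linear operators this is decided
by the adjoint~\cite{bb,bbwy-bb}. For nonlinear ones the main supply has
been subdifferentials and operators built from them and from linear ones,
and the proofs for subdifferentials work with the potential. See~\cite{by-sur}
for a survey.

In this work we show that the dividing line lies immediately above $n=2$. Our
main result, Theorem~\ref{th:main}, implies that \emph{in every Banach space,
a $3$-cyclically monotone maximal monotone operator whose domain has an
interior point is of type (D)}. It applies to a larger class, which we call
sectorial and which contains the angle-bounded operators of Brezis and
Browder~\cite{bre-bro}. It also determines exactly which sectorial operators,
with arbitrary domain, are of type (D). Corollary~\ref{cr:vi} gives the
resulting approximate solvability of equations and variational inequalities.

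The proof has two parts. Theorem~\ref{th:char} shows that a maximal monotone
operator can fail to be of type (D) in only two ways: either it has a certain
bounded sequence, which we call a staircase, or its maximality cannot be
tested on bounded subsets. Theorem~\ref{th:ramsey} shows that sectorial
maximal monotone operators have no staircases. The second kind of failure
does occur for a sectorial operator in $c_0$ (Theorem~\ref{th:ex}). Finally,
Theorem~\ref{th:lin} settles the question for all Fr\'echet differentiable
monotone maps, sectorial or not, by reducing it to the linear case.

\section{Basic definitions and classical results}

Put $Z=X\times X^*\subset X^{**}\times X^*$. For $z=(x^{**},x^*)$ let
\[
 \pi(z)=\inner{x^*}{x^{**}},\qquad |z|^2=\norm{x^{**}}^2+\norm{x^*}^2,\qquad
 r(z)=\pi(z)+\tfrac12|z|^2\geq0 .
\]
Since $\pi$ is a quadratic form,
\begin{equation}\label{eq:mid}
 \pi\Big(\frac{z+w}2-t\Big)=\frac12\pi(z-t)+\frac12\pi(w-t)-\frac14\pi(z-w).
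\end{equation}
For a nonempty $M\subset Z$ and $z\in Z$ define
\[
 g_M(z)=\sup_{t\in M}\,-\pi(z-t),\qquad \varphi_M=g_M+\pi .
\]
The function $\varphi_M$ is the Fitzpatrick function of $M$. It is convex and
lower semicontinuous. If $T$ is maximal monotone, then
\begin{equation}\label{eq:max}
 \text{for every $z\in Z$ there is $t\in T$ with }\pi(z-t)\leq0 .
\end{equation}
We call $T$ \emph{coercive} if $\inner{y}{y^*}/\norm y\to\infty$ as
$\norm y\to\infty$ with $(y,y^*)\in T$; this includes the case of a bounded
domain. The normal cone operator of a closed convex set $C$ is denoted by
$N_C$. A map into $X^*$ is \emph{hemicontinuous} if it is weak$^*$ continuous
along segments. We write $[N]=\{1,\dots,N\}$.

For $t_i=(x_i,x_i^*)\in Z$ let
\[
 \Theta(t_1,t_2,t_3)=\inner{x_1-x_2}{x_1^*}+\inner{x_2-x_3}{x_2^*}
 +\inner{x_3-x_1}{x_3^*}.
\]
\begin{definition}
 An operator $T$ is \emph{$\lambda$-sectorial}, where $0\leq\lambda<1$, if
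 \begin{equation}\label{eq:sec}
  \Theta(t_1,t_2,t_3)+\lambda\,\Theta(t_3,t_2,t_1)\geq0,
  \qquad\forall\, t_1,t_2,t_3\in T .
 \end{equation}
 It is \emph{sectorial} if this holds for some $\lambda\in[0,1)$.
\end{definition}
Taking $t_2=t_3$ shows that sectorial operators are monotone. For $\lambda=0$,
\eqref{eq:sec} is $3$-cyclic monotonicity. For the excluded value $\lambda=1$
it is just monotonicity, because
\begin{equation}\label{eq:sym}
 \Theta(t_1,t_2,t_3)+\Theta(t_3,t_2,t_1)=\sum_{i<j}\pi(t_i-t_j).
\end{equation}
A monotone operator is \emph{angle-bounded}~\cite{bre-bro} if, for some
$\sigma\geq1$, all its triples satisfy
$\inner{x_2-x_3}{x_1^*-x_2^*}\leq\sigma\,\pi(t_1-t_3)$. This inequality reads
$\Theta(t_1,t_2,t_3)+(\sigma-1)\pi(t_1-t_3)\geq0$. Adding its three cyclic
permutations gives \eqref{eq:sec} with $\lambda=(\sigma-1)/(\sigma+2)$.

We will use the following classical facts.
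\begin{theorem}\label{th:cl}
 \begin{enumerate}
 \item \emph{(Rockafellar~\cite{roc-loc})} A monotone operator is bounded on
  a neighborhood of each interior point of its domain.
 \item \emph{(Rockafellar~\cite{roc-sum})} If $C\subset X$ is nonempty, closed
  and convex and $A:C\to X^*$ is monotone and hemicontinuous, then $A+N_C$ is
  maximal monotone.
 \item \emph{(Fitzpatrick~\cite{fit})} If $T$ is maximal monotone, then
  $\varphi_T$ is the smallest convex function on $Z$ which majorizes $\pi$ and
  equals $\pi$ on $T$.
 \item \emph{(Fan~\cite{fan})} Let $F(w,u)$ be real valued, convex in $w$, and
  affine and continuous in $u$, where $u$ ranges over a compact convex set.
  Then $\inf_w\max_uF=\max_u\inf_wF$.
 \item \emph{(Ramsey~\cite{ram})} Given $m$, $h$ and a finite set of colors,
  there is $N$ such that every coloring of the $m$-element subsets of $[N]$
  is constant on the $m$-element subsets of some $h$-element set.
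 \end{enumerate}
\end{theorem}

\section{Background materials}

\begin{definition}[Gossez]
 A maximal monotone $T$ is of \emph{type (D)} if each
 $\zeta\in X^{**}\times X^*$ with $\inf_{t\in T}\pi(\zeta-t)\geq0$ is the
 weak$^*\times$norm limit of a bounded net in $T$.
\end{definition}
Subdifferentials, in particular normal cone operators, are of type
(D)~\cite{gos71}. So are all maximal monotone operators in reflexive spaces.

\begin{theorem}[{\cite[Theorem 4.4]{ms}}]\label{th:ms}
 For a maximal monotone $T$ the following are equivalent:
 \begin{enumerate}
 \item $T$ is of type (D);
 \item $\inf_{t\in T}\pi(\zeta-t)\leq0$ for all $\zeta\in X^{**}\times X^*$;
 \item $\inf_{t\in T}r(t-z)=0$ for all $z\in Z$.
 \end{enumerate}
 Such an operator has exactly one maximal monotone extension in
 $X^{**}\times X^*$. It also has the strict Br\o ndsted--Rockafellar property:
 if $g_T(x,x^*)<\eps$ and $\rho>0$, then some $(y,y^*)\in T$ satisfies
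 $\norm{y-x}<\rho$ and $\norm{y^*-x^*}<\eps/\rho$.
\end{theorem}
Item 2 is condition (NI). Item 3 is condition 9 of the cited theorem written
in terms of $r$; it is called quasidensity in~\cite{sim18}. By item 2, type
(D) is preserved under translations of the graph and under multiplication by
positive scalars.

Two sum theorems will be needed. Both are valid in every Banach space.
\begin{theorem}\label{th:sum}
 Let $S,T$ be maximal monotone with $D(S)\cap\inte D(T)\neq\emptyset$.
 \begin{enumerate}
 \item \emph{(\cite{by-lin})} If the graph of $S$ is a linear subspace, then
  $S+T$ is maximal monotone.
 \item \emph{(\cite{vz}, see also \cite{sim18})} If $S$ and $T$ are of type
  (D), then $S+T$ is maximal monotone of type (D).
 \end{enumerate}
\end{theorem}

The next estimate is standard.
\begin{lemma}\label{lm:bd}
 If $w,z,t_0\in Z$ and $r(w-z)\leq\pi(w-t_0)+1$, then
 $|w-z|\leq3|z-t_0|+2$.
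\end{lemma}
\begin{proof}
 With $d=|w-z|$ and $b=|z-t_0|$ we have
 $\frac12d^2\leq\pi(w-t_0)-\pi(w-z)+1\leq db+\frac12b^2+1$. Hence
 $d\leq b+\sqrt{2b^2+2}$.
\end{proof}

\section{Main results}

Identify $t\in Z$ with $(t,\pi(t))\in Z\times\R$, and let $\widehat M$ be the
convex hull of $M\subset Z$ in $Z\times\R$. For $u=(x,x^*,s)$ and
$u'=(y,y^*,s')$ put
\[
 K(u,u')=s-\inner y{x^*}.
\]
This function is affine in each variable. For points $t,t',t''$ of $Z$,
\begin{gather*}
 K(t,t)=0,\qquad K(t,t')+K(t',t)=\pi(t-t'),\\
 K(t,t')+K(t',t'')+K(t'',t)=\Theta(t,t',t'').
\end{gather*}
Consequently, if $T$ is monotone,
\begin{equation}\label{eq:Kmon}
 K(u,u')+K(u',u)\geq0,\qquad\forall\, u,u'\in\widehat T .
\end{equation}

\begin{definition}
 Let $T$ be maximal monotone.
 \begin{enumerate}
 \item A \emph{staircase} of $T$ is a bounded sequence $(u_n)$ in $\widehat T$
  such that $\sup_{i<n}K(u_n,u_i)<0$.
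 \item $T$ is \emph{boundedly maximal} if for all $R,\delta>0$ there is a
  nonempty bounded $M\subset T$ with $g_M(z)\geq-\delta$ for all $z\in Z$,
  $|z|\leq R$.
 \end{enumerate}
\end{definition}
Bounded maximality asks that \eqref{eq:max} hold up to $\delta$, with a bound
on $t$ which depends only on $\delta$ and on a bound for $z$.

\begin{lemma}\label{lm:fan}
 Let $T$ be maximal monotone with no staircase, and let $M\subset T$ be
 nonempty and bounded. Then
 \[
  \inf_{w\in Z}\; g_M(w)+r(w-z)\leq0,\qquad\forall z\in Z.
 \]
\end{lemma}
\begin{proof}
 Suppose the infimum is $\gamma>0$. Let $\mathcal K$ be the closure of
 $\widehat M$ in $X^{**}\times X^*\times\R$, with the weak$^*$ topology on the
 first two factors. It is compact and convex. For $w\in Z$ and
 $u=(\zeta,s)\in\mathcal K$ define
 \[
  F(w,u)=\pi(\zeta)-s-\pi(w-\zeta)+r(w-z).
 \]
 After expansion the terms $\pi(\zeta)$ and $\pi(w)$ cancel, so $F$ is affine
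 and continuous in $u$ and convex in $w$. Also
 $\max_uF(w,u)\geq g_M(w)+r(w-z)\geq\gamma$. By the minimax theorem there is
 $(\zeta,s)=(x^{**},x^*,s)\in\mathcal K$ with
 \[
  \gamma\leq\inf_wF(w,(\zeta,s))=\pi(\zeta)-s-r(\zeta-z)\leq\pi(\zeta)-s .
 \]
 Choose successively $u_n=(x_n,x_n^*,s_n)\in\widehat M$ so that
 \[
  s_n<s+\tfrac\gamma4,\qquad \inner{x_n}{x^*}>\pi(\zeta)-\tfrac\gamma4,\qquad
  \inner{x_i}{x_n^*}>\inner{x_i}{x^*}-\tfrac\gamma4\quad(i<n).
 \]
 Then $K(u_n,u_i)<-\gamma/4$ for $i<n$, and $(u_n)$ is a staircase.
\end{proof}

\begin{theorem}\label{th:char}
 A maximal monotone operator $T:X\tos X^*$ is of type (D) if and only if it is
 boundedly maximal and has no staircase.
\end{theorem}
\begin{proof}
 Fix $t_0\in T$. Suppose first that $T$ is of type (D). Given $z$ and
 $\delta\in(0,1]$, Theorem~\ref{th:ms} provides $t\in T$ with
 $\pi(t-z)\leq r(t-z)\leq\delta$, and $|t-z|\leq3|z-t_0|+2$ by
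 Lemma~\ref{lm:bd}. So $T$ is boundedly maximal. Assume that $(u_n)$ is a
 staircase, with $u_n=(x_n,x_n^*,s_n)$ and $K(u_n,u_i)\leq-a<0$ for $i<n$. Let
 $(\zeta,s)=(x^{**},x^*,s)$ be a weak$^*$ cluster point. Then
 $s-\inner{x_i}{x^*}\leq-a$ for all $i$, and hence $s\leq\pi(\zeta)-a$. For
 $t\in T$, passing to the limit in $K(u_n,t)+K(t,u_n)\geq0$ gives
 $\pi(\zeta-t)\geq\pi(\zeta)-s\geq a$. This contradicts (NI).

 Suppose now that $T$ is boundedly maximal and has no staircase. We verify item
 3 of Theorem~\ref{th:ms}. Fix $z\in Z$ and $\eps\in(0,1)$, and put
 \[
  \eps_k=4^{-k}\eps^2,\qquad R_0=|z-t_0|,\qquad R_{k+1}=4R_k+2 .
 \]
 Take bounded sets $M_1\subset M_2\subset\cdots$ with union $T$, such that
 $t_0\in M_1$ and $g_{M_k}(w)\geq-\eps_k$ whenever $|w-t_0|\leq R_{k+1}$.
 Starting from $w_0=z$, use Lemma~\ref{lm:fan} to choose $w_k$ with
 \[
  g_{M_k}(w_k)+r(w_k-w_{k-1})\leq\eps_k,\qquad k\geq1 .
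 \]
 Since $g_{M_k}(w_k)\geq-\pi(w_k-t_0)$, Lemma~\ref{lm:bd} and induction give
 $|w_k-t_0|\leq R_k$. Therefore $r(w_k-w_{k-1})\leq2\eps_k$. The function
 $g_{M_k}$ is at most $\eps_k$ at $w_k$ and at $w_{k+1}$, and at least
 $-\eps_k$ at their midpoint. By \eqref{eq:mid},
 $\pi(w_{k+1}-w_k)\geq-8\eps_k$. Thus
 \[
  \tfrac12|w_{k+1}-w_k|^2\leq2\eps_{k+1}+8\eps_k,\qquad
  |w_{k+1}-w_k|\leq5\cdot2^{-k}\eps\qquad(k\geq1).
 \]
 So $(w_k)$ converges to some $w$ with $|w-w_1|\leq5\eps$. Each $t\in T$
 satisfies $\pi(w_k-t)\geq-\eps_k$ for large $k$, whence $w\in T$ by
 maximality. Finally, $r(w_1-z)\leq\eps^2$, the bound $|w_1-t_0|\leq R_1$ does
 not depend on $\eps$, and $r$ is Lipschitz on bounded sets. Hence
 $r(w-z)\to0$ as $\eps\to0$.
\end{proof}

We next exclude staircases for sectorial operators. Maximality enters only
through the following lemma. A nonnegative matrix $(W_{vw})_{v,w\in V}$ is
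called \emph{balanced} if each row has the same sum as the corresponding
column.

\begin{lemma}\label{lm:elim}
 Let $T$ be maximal monotone, $V$ a finite set, $B\subset V$, and $W$ a balanced
 matrix. Let $\xi_v\in\widehat T$, $v\in V$, satisfy
 \begin{equation}\label{eq:harm}
  \sum_{v\in V}W_{v\alpha}(\xi_v-\xi_\alpha)=0,\qquad
  \forall\alpha\in V\setminus B .
 \end{equation}
 Then there are $t_\alpha\in T$, $\alpha\in V\setminus B$, such that, with
 $t_v=\xi_v$ for $v\in B$,
 \begin{equation}\label{eq:elim}
  \sum_{v,w\in V}W_{vw}K(t_v,t_w)\leq
  \sum_{v\in V,\,w\in B}W_{vw}K(\xi_v,\xi_w).
 \end{equation}
\end{lemma}
\begin{proof}
 We use induction on the size of $V\setminus B$, the case $V=B$ being trivial.
 Take $\alpha\in V\setminus B$ and put $V'=V\setminus\{\alpha\}$. As
 $K(t,t)=0$ on $T$, the entry $W_{\alpha\alpha}$ plays no role, and we assume
 it is zero. Let $d=\sum_vW_{v\alpha}=\sum_wW_{\alpha w}$. If $d=0$, choose
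 any $t_\alpha\in T$ and apply the induction hypothesis to $V'$. Otherwise
 define
 \[
  W'_{vw}=W_{vw}+W_{v\alpha}W_{\alpha w}/d,\qquad v,w\in V'.
 \]
 The rows and columns indexed by $V'$ keep their sums, so $W'$ is balanced. By
 \eqref{eq:harm} at $\alpha$,
 \[
  \sum_{v\in V'}W'_{vw}\xi_v=\sum_{v\in V}W_{vw}\xi_v,\qquad w\in V'.
 \]
 It follows that $W'$ satisfies \eqref{eq:harm} on $V'\setminus B$, and that
 the right side of \eqref{eq:elim} is the same for $W'$ and $W$. Let
 $(t_v)_{v\in V'}$ be given by the induction hypothesis for $W'$, and put
 \[
  u=(x,x^*,s)=\frac1d\sum_{v\in V'}W_{v\alpha}t_v,\qquad
  u'=(y,y^*,s')=\frac1d\sum_{w\in V'}W_{\alpha w}t_w,
 \]
 the averages being taken in $Z\times\R$. For $t_\alpha\in T$, the left side
 of \eqref{eq:elim} for $W$ minus the left side for $W'$ equals
 \[
  d\,\big[K(u,t_\alpha)+K(t_\alpha,u')-K(u,u')\big]
  =d\,\pi\big(t_\alpha-(y,x^*)\big).
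 \]
 By \eqref{eq:max}, some $t_\alpha\in T$ makes this nonpositive.
\end{proof}

\begin{lemma}\label{lm:ext}
 Let $T$ be maximal monotone and $\lambda$-sectorial. Let $a>0$ and
 $u_1,\dots,u_N\in\widehat T$ satisfy
 \begin{equation}\label{eq:norm}
  K(u_n,u_i)\leq-a\quad(i<n),\qquad K(u_n,u_i)\leq1-a\quad(i\geq n).
 \end{equation}
 Let $\A$ be the family of $m$-element subsets of $[N]$, where $1\leq m\leq N$.
 Then there are nondecreasing functions $G_\alpha:[N]\to[0,1]$, $\alpha\in\A$,
 such that, with
 \[
  L(\alpha,\beta)=\frac1m\sum_{i\in\beta}G_\alpha(i)
  -\frac1m\sum_{i\in\alpha}G_\alpha(i),
 \]
 the following hold for all $\alpha,\beta,\gamma\in\A$ and $n\in[N]$:
 \begin{gather}
  L(\alpha,\beta)+L(\beta,\gamma)+L(\gamma,\alpha)
  +\lambda\big[L(\beta,\alpha)+L(\gamma,\beta)+L(\alpha,\gamma)\big]\geq0,
  \label{eq:i}\\
  G_\alpha(n)-\frac1m\sum_{i\in\alpha}G_\alpha(i)
  +\frac{\#\{i\in\alpha\,|\,i\geq n\}}m-a\geq0.\label{eq:ii}
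 \end{gather}
\end{lemma}
\begin{proof}
 For probability vectors $q,p$ on $[N]$ put
 $\kappa(q,p)=\sum_{n\leq i}q(n)p(i)-a$. Let $V$ be the disjoint union of $\A$
 and $B=[N]$. Let $p_\alpha$ be the uniform distribution on $\alpha\in\A$, and
 let $p_n=q_n$ be the unit mass at $n\in B$. We look for probability vectors
 $q_\alpha$, $\alpha\in\A$, and take $G_\alpha(i)=\sum_{n\leq i}q_\alpha(n)$.
 Then $L(\alpha,\beta)=\kappa(q_\alpha,p_\beta)-\kappa(q_\alpha,p_\alpha)$,
 and the left side of \eqref{eq:ii} is
 \[
  \kappa(q_\alpha,p_n)-\kappa(q_\alpha,p_\alpha)+\kappa(q_n,p_\alpha).
 \]
 So \eqref{eq:i} and \eqref{eq:ii} form a finite system of affine inequalities
 on a product of simplices. If it had no solution then, by separation, some
 combination $S$ of the left sides with nonnegative weights would be negative
 for all $(q_\alpha)$. By compactness we may take all weights strictly
 positive. We show that this is impossible.

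 Define a matrix $W$ on $V$ by adding up the following contributions. An
 inequality \eqref{eq:i} of weight $c$ contributes $c$ to the entries
 $\alpha\beta,\beta\gamma,\gamma\alpha$ and $\lambda c$ to the entries
 $\beta\alpha,\gamma\beta,\alpha\gamma$. An inequality \eqref{eq:ii} of weight
 $c$ contributes $c$ to the entries $\alpha n$ and $n\alpha$. Then $W$ is
 balanced, $d_\alpha=\sum_vW_{v\alpha}>0$ for $\alpha\in\A$, and
 \[
  S=\sum_{v,w\in V}W_{vw}\,\kappa(q_v,p_w)
  -\sum_{\alpha\in\A}d_\alpha\,\kappa(q_\alpha,p_\alpha).
 \]
 By Brouwer's theorem there are probability vectors $q_\alpha$ with
 $d_\alpha q_\alpha=\sum_vW_{v\alpha}q_v$ for all $\alpha\in\A$. The points
 $\xi_v=\sum_nq_v(n)u_n\in\widehat T$ then satisfy \eqref{eq:harm}. For this
 choice, the terms of $S$ with $w\in\A$ cancel the last sum. Using
 \eqref{eq:norm} and then Lemma~\ref{lm:elim}, we obtain
 \[
  S=\sum_{v\in V,\,n\in B}W_{vn}\,\kappa(q_v,p_n)
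  \geq\sum_{v\in V,\,n\in B}W_{vn}K(\xi_v,u_n)
  \geq\sum_{v,w\in V}W_{vw}K(t_v,t_w),
 \]
 where $t_\alpha\in T$ and $t_n=u_n$. By the definition of $W$, the last sum is
 a positive combination of the quantities
 \[
  \Theta(t_\alpha,t_\beta,t_\gamma)+\lambda\Theta(t_\gamma,t_\beta,t_\alpha)
  \qquad\text{and}\qquad K(t_\alpha,u_n)+K(u_n,t_\alpha).
 \]
 These are nonnegative by \eqref{eq:sec} and \eqref{eq:Kmon}. Hence $S\geq0$,
 a contradiction.
\end{proof}

\begin{theorem}\label{th:ramsey}
 A sectorial maximal monotone operator has no staircase.
\end{theorem}
\begin{proof}
 Let $T$ be $\lambda$-sectorial and suppose it has a staircase. After
 multiplying $T$ by a positive scalar, we may assume that \eqref{eq:norm}
 holds for all $N$, with a fixed $a>0$. Fix integers $\ell\geq8/(1-\lambda)$
 and $k\geq2$, and put
 \[
  m=k^2\ell,\qquad \eps=1/(km).
 \]
 For large $N$ take the functions $G_\alpha$ of Lemma~\ref{lm:ext}. Color
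 $\alpha=\{\alpha_1<\dots<\alpha_m\}$ by the vector
 $(\lfloor G_\alpha(\alpha_i)/\eps\rfloor)_{i\leq m}$. The number of colors
 does not depend on $N$. By Ramsey's theorem there are a set $H\subset[N]$ with
 $m+2\ell$ elements and numbers $0\leq w_1\leq\dots\leq w_m\leq1$ such that
 \begin{equation}\label{eq:hom}
  w_i\leq G_\alpha(\alpha_i)\leq w_i+\eps\qquad
  \text{for all }\alpha\in\A,\ \alpha\subset H,\ i\leq m .
 \end{equation}
 Write $d_i=w_{i+1}-w_i$.

 Fix $j$ with $0\leq j<m-\ell$. Split $H$ into consecutive pieces
 $H_-,I_0,I_1,I_2,H_+$, of sizes $j,\ell,\ell,\ell,m-\ell-j$, and let
 $\alpha^\nu=H_-\cup I_\nu\cup H_+$ for $\nu=0,1,2$. The points of $I_{\nu'}$
 precede the $(j+\ell+1)$-th element of $\alpha^\nu$. If $\nu'<\nu$, they even
 precede its $(j+1)$-th element. As $G_{\alpha^\nu}$ is nondecreasing,
 \eqref{eq:hom} yields
 \[
  mL(\alpha^\nu,\alpha^{\nu'})\leq
  \begin{cases}
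   U_j+\ell\eps,&\nu<\nu',\\
   -V_j+\ell\eps,&\nu>\nu',
  \end{cases}
 \]
 where
 \begin{align*}
  U_j&=\sum_{i=1}^\ell(w_{j+\ell+1}-w_{j+i})=\sum_{i=1}^\ell i\,d_{j+i},\\
  V_j&=\sum_{i=1}^\ell(w_{j+i}-w_{j+1})=\sum_{i=1}^\ell(\ell-i)\,d_{j+i}.
 \end{align*}
 Inequality \eqref{eq:i} for $(\alpha^2,\alpha^1,\alpha^0)$ now gives
 $(U_j-2V_j)+\lambda(2U_j-V_j)\geq-6\ell\eps$, that is,
 \begin{equation}\label{eq:loc}
  \sum_{i=1}^\ell c_i\,d_{j+i}\geq-6\ell\eps,\qquad
  c_i=(1+2\lambda)i-(2+\lambda)(\ell-i).
 \end{equation}
 Here $|c_i|\leq3\ell$ and, by the choice of $\ell$,
 \[
  \sum_{i=1}^\ell c_i=\frac\ell2\big[3+3\lambda-(1-\lambda)\ell\big]\leq-\ell .
 \]

 Split $[m]$ into $k^2$ consecutive blocks of length $\ell$. On one of the
 first $k$ blocks, say $\{j_0+1,\dots,j_0+\ell\}$, the sequence $w$ varies by
 at most $1/k$. The same is true of one of the last $k$ blocks, say
 $\{j_1+1,\dots,j_1+\ell\}$. Put $\Delta=w_{j_1+1}-w_{j_0+1}\geq0$. For
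 $1\leq i\leq\ell$, the number
 $\sum_{j=j_0}^{j_1-1}d_{j+i}=w_{j_1+i}-w_{j_0+i}$ differs from $\Delta$ by at
 most $1/k$. Summing \eqref{eq:loc} over $j_0\leq j<j_1$ we get
 $-\ell\Delta+3\ell^2/k\geq-6\ell\eps m$, and so
 \[
  \Delta\leq(3\ell+6)/k .
 \]
 On the other hand, apply \eqref{eq:ii} with any $\alpha\subset H$ and
 $n=\alpha_{j_1+1}$. Since $j_0/m\leq1/k$ and $(m-j_1)/m\leq1/k$,
 \[
  a\leq(w_{j_1+1}+\eps)-\Big(w_{j_0+1}-\frac1k\Big)+\frac1k
  \leq\Delta+\frac3k .
 \]
 Thus $a\leq(3\ell+9)/k$ for every $k\geq2$, which is absurd.
\end{proof}

\begin{theorem}\label{th:main}
 Let $T:X\tos X^*$ be maximal monotone and sectorial; for instance, let it be
 maximal monotone and either $3$-cyclically monotone or angle-bounded. Then
 $T$ is of Gossez type (D) if and only if it is boundedly maximal. This is so
 in each of the following cases:
 \begin{enumerate}
 \item $\inte D(T)\neq\emptyset$;
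 \item $T=A+N_C$, where $C$ is nonempty, closed and convex, and $A:C\to X^*$
  has bounded range.
 \end{enumerate}
 Moreover, whenever $T$ is boundedly maximal,
 \begin{description}
 \item[a)] $T$ has the strict Br\o ndsted--Rockafellar property;
 \item[b)] $T$ has exactly one maximal monotone extension in
  $X^{**}\times X^*$;
 \item[c)] if $T$ is coercive, then $R(T)$ is norm dense in $X^*$.
 \end{description}
\end{theorem}
\begin{proof}
 The equivalence follows from Theorems~\ref{th:char} and~\ref{th:ramsey}. We
 check bounded maximality in the two cases. Let $R,\delta>0$ and $z=(x,x^*)$
 with $|z|\leq R$.

 In case 1 we may translate so that $0\in\inte D(T)$. Fix $y_0^*\in T(0)$.
 There are $\rho,c>0$ such that $T$ has nonempty values, of norm at most $c$,
 on the closed ball of radius $\rho$ about $0$. By monotonicity,
 \begin{equation}\label{eq:qb}
  \rho\norm{y^*}\leq\inner y{y^*}+c(\norm y+\rho),\qquad\forall(y,y^*)\in T.
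 \end{equation}
 Write $x=\xi e$ with $\norm e=1$. By Theorem~\ref{th:sum}, $T+N_{\R e}$ is
 maximal monotone. Hence
 $\{(\sigma,\inner e{y^*})\,|\,y^*\in T(\sigma e)\}$ is maximal monotone in
 $\R\times\R$, and so it meets every line of slope $-1$. Choose
 $t=(\sigma e,y^*)\in T$ with $\sigma+\inner e{y^*}=\xi+\inner e{x^*}$. Then
 $\pi(t-z)=-(\sigma-\xi)^2\leq0$. The numbers $\sigma$ and
 $\inner e{y^*-y_0^*}$ have nonnegative product, so both are at most
 $2R+\norm{y_0^*}$ in absolute value. By \eqref{eq:qb}, $t$ stays in a bounded
 set which depends only on $R$.

 In case 2 put $b=R+\sup_{y\in C}\norm{Ay}$, $L=b^2/\delta$ and
 $\eta=\min\{1,\delta/(2L)\}$. Since $N_C$ is of type (D), there is
 $(y,n^*)\in N_C$ with $r(y-x,n^*)\leq\eta$. By Lemma~\ref{lm:bd}, the point
 $t=(y,Ay+Ln^*)\in T$ stays in a bounded set which depends only on $R$ and
 $\delta$. Moreover,
 \[
  \pi(t-z)\leq b\norm{y-x}+L\big(\eta-\tfrac12\norm{y-x}^2\big)
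  \leq\frac{b^2}{2L}+L\eta\leq\delta .
 \]

 Statements {\bf a)} and {\bf b)} are contained in Theorem~\ref{th:ms}.
 Statement {\bf c)} is a known property of type (D)~\cite{gos71}, and we recall
 the argument. Given $x^*$ and $L\geq1$, apply Theorem~\ref{th:ms} to $LT$ to
 find $(y,y^*)\in T$ with $r(y,L(y^*-x^*))\leq\frac12$. Then
 $\inner y{y^*-x^*}\leq\frac12$ and $L\norm{y^*-x^*}\leq\norm y+1$. By
 coercivity, the first inequality bounds $\norm y$ independently of $L$. The
 second shows that $y^*\to x^*$ as $L\to\infty$.
\end{proof}

For gradients, the next corollary follows from the variational principles of
Br\o ndsted--Rockafellar and Ekeland. Here there is no function to minimize.
\begin{corollary}\label{cr:vi}
 Let $X$ be any real Banach space.
 \begin{enumerate}
 \item A hemicontinuous, coercive, sectorial map $A:X\to X^*$ has norm dense
  range.
 \item Let $C\subset X$ be nonempty, bounded, closed and convex, and let
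  $A:C\to X^*$ be hemicontinuous and sectorial, with bounded range. Then for
  each $\eps>0$ there is $x\in C$ such that
  \[
   \inner{y-x}{Ax}\geq-\eps\norm{y-x},\qquad\forall y\in C .
  \]
 \end{enumerate}
\end{corollary}
\begin{proof}
 In item 1 take $C=X$. In both items $A+N_C$ is maximal monotone by
 Theorem~\ref{th:cl}, and it is coercive. It is sectorial because
 $\Theta\geq0$ on $N_C$. By Theorem~\ref{th:main} its range is dense. For item
 2, choose $(x,n^*)\in N_C$ with $\norm{Ax+n^*}\leq\eps$.
\end{proof}

For differentiable maps there is a necessary and sufficient condition which
needs no sector assumption.
\begin{theorem}\label{th:lin}
 Let $A:X\to X^*$ be monotone and Fr\'echet differentiable at every point. Then
 $A$ is of type (D) if and only if the linear operator $A'(x)$ is of type (D)
 for every $x\in X$.
\end{theorem}
\begin{proof}
 Continuous monotone maps $S:X\to X^*$, such as $A$ and its derivatives, are
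 maximal monotone. By a \emph{pair} $(B,\zeta)$ we mean a closed ball
 $B\subset X$, of center $c$ and radius $\rho>0$, together with a point
 $\zeta=(x^{**},x^*)$ such that $\norm{x^{**}-c}\leq\rho$. Put
 \[
  \gamma(S,B,\zeta)=\inf_{y\in B}\pi\big((y,Sy)-\zeta\big).
 \]
 We claim that $S$ is not of type (D) if and only if $\gamma(S,B,\zeta)>0$ for
 some pair. If (NI) fails at $\zeta$, take $B$ large. Conversely, every
 $(y,n^*)\in N_B$ satisfies $\inner{y-c}{n^*}=\rho\norm{n^*}$, and so
 $\inner{n^*}{y-x^{**}}\geq0$. Hence $\gamma(S,B,\zeta)>0$ implies that $S+N_B$
 violates (NI), and then $S$ is not of type (D) by Theorem~\ref{th:sum}.

 Let $A_x(y)=Ax+A'(x)(y-x)$. This map is of type (D) exactly when $A'(x)$ is.
 Replacing $A$ by $A_x$, or conversely, changes $\gamma$ by at most
 \begin{equation}\label{eq:err}
  2\rho\,\sup_{y\in B}\norm{Ay-A_xy}.
 \end{equation}

 Suppose that $\gamma(A'(x),B,\zeta)=\gamma_0>0$. On the pair
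 $(x+sB,(x,Ax)+s\zeta)$, $s>0$, the map $A_x$ has $\gamma=s^2\gamma_0$, while
 \eqref{eq:err} is $o(s^2)$ as $s\to0$. So $A$ is not of type (D).

 Suppose now that $\gamma(A,B_0,\zeta_0)>a>0$. We construct pairs with
 $\gamma_k:=\gamma(A,B_k,\zeta_k)>4^{-k}a$. Given the $k$-th one, choose
 $t_k=(y_k,Ay_k)$ with $y_k\in B_k$ and $\pi(t_k-\zeta_k)<2\gamma_k-4^{-k}a$,
 and put
 \[
  B_{k+1}=\tfrac12(B_k+y_k)\subset B_k,\qquad
  \zeta_{k+1}=\tfrac12(\zeta_k+t_k).
 \]
 This is again a pair. By \eqref{eq:mid} and monotonicity,
 \[
  \gamma_{k+1}\geq\tfrac12\gamma_k-\tfrac14\pi(t_k-\zeta_k)>4^{-k-1}a .
 \]
 The balls $B_k$ are nested and their radii are halved at each step, so they
 have a common point $x$. For this $x$ and $B=B_k$, the quantity
 \eqref{eq:err} is $o(4^{-k})$. Hence $\gamma(A_x,B_k,\zeta_k)>0$ for large
 $k$, and $A'(x)$ is not of type (D).
\end{proof}

Weakly compact monotone linear operators are of type (D)~\cite{bb}. If $X$ is
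$c_0$ or the space of continuous functions on a compact Hausdorff space, every
bounded linear operator from $X$ to $X^*$ is weakly compact~\cite{gro}. This
gives the following.
\begin{corollary}
 On $c_0$, and on the space of continuous functions on any compact Hausdorff
 space, every Fr\'echet differentiable monotone map $A:X\to X^*$ is of type
 (D).
\end{corollary}

\section{A sectorial operator not of type (D)}

Bounded maximality cannot be omitted from Theorem~\ref{th:main}.
\begin{theorem}\label{th:ex}
 There is a sectorial maximal monotone operator $T:c_0\tos\ell_1$ which is not
 of type (D).
\end{theorem}

The operator is assembled from finite dimensional maps. In $\R^d$ let
$|\cdot|_2$ be the Euclidean norm. For a $d\times d$ matrix $M$ put
\[
 q_M(h,k)=\inner{Mh}h+\inner{Mk}k-\inner{Mh}k+\inner{Mk}h .
\]
Call $P:\R^d\to\R^d$ \emph{admissible} if it is $C^1$, has bounded derivative,
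and for some $\mu>0$ satisfies $q_{P'(x)}(h,k)\geq\mu(|h|_2^2+|k|_2^2)$ for all
$x,h,k$. The next lemma is proved in Appendix~\ref{ap:1}.

\begin{lemma}\label{lm:adm}
 Let $P:\R^d\to\R^d$ be admissible and let $F\subset\R^d$ be finite.
 \begin{enumerate}
 \item $P$ is $\lambda_0$-sectorial, where $\lambda_0<1$ is an absolute
  constant.
 \item Let $y\in F$ and $n\in\R^d$ satisfy $\inner{x-y}n\leq0$ for all
  $x\in F$. Then some admissible map agrees with $P$ on $F\setminus\{y\}$ and
  takes the value $P(y)+n$ at $y$.
 \item Let $H=\{x_d=0\}$, $F\subset\{x_d\geq0\}$ and $y\in H\setminus F$. Let
  $Q$ be admissible with $Q=P$ on $F\cap H$. Then, for some $\beta\geq0$, some
  admissible map agrees with $P$ on $F$ and takes the value $Q(y)-\beta e_d$ at
  $y$.
 \end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
 Here $Z=c_0\times\ell_1$. Identify $\R^d$ with the sequences supported in
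 $[d]$, and write $\one_d=e_1+\dots+e_d$ and $\one=(1,1,\dots)$. Define
 $\Gamma:\ell_\infty\to\ell_1$ by $(\Gamma y)_i=2^{-i}y_i$, and let $\Gamma_dy$
 be $\Gamma y$ truncated to $[d]$, with $\Gamma_0=0$. For even $d$ fix
 $z^d\in\R^{d-1}\times\R^{d-1}$, in such a way that every point of $Z$ is the
 limit of a subsequence of $(z^d)$.

 We will choose vectors $y^m,v^m\in\R^m$ and numbers $\beta_m\geq0$ such that
 \begin{equation}\label{eq:gen}
  y^m_1,\dots,y^m_m,0,1\ \text{are pairwise distinct},\qquad
  y^m_m>0,\qquad v^m_m\leq0 .
 \end{equation}
 For $m\leq k\leq\infty$ put $y^{m,k}=y^m+y^m_m\sum_{m<i\leq k}e_i$. This
 vector has $k$ nonzero coordinates, which take $m$ distinct values. So the
 vectors $y^{m,k}$ differ from each other and from every $\one_d$.

 At stage $d$ we have $y^m,v^m,\beta_m$ for $m<d$, and a map
 $A_d:\R^d\to\R^d$ such that $A_d+\Gamma_{d-1}$ is admissible and
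 \begin{equation}\label{eq:inv}
 \begin{aligned}
  A_d(y^{m,k})&=v^m-\beta_me_{k+1}&&(m\leq k<d),\\
  A_d(y^{m,d})&=v^m&&(m<d),\\
  A_d(\one_d)&=-e_d .
 \end{aligned}
 \end{equation}
 Let $F_d\subset\{x_d\geq0\}$ be the set of arguments occurring in
 \eqref{eq:inv}. We start with $A_1(x)=x-2$. When Lemma~\ref{lm:adm} is applied
 below to maps on $\R^d$ or $\R^{d+1}$, it is understood that we first add
 $\Gamma_{d-1}$ or $\Gamma_d$, respectively, and subtract it afterwards.

 \medskip\noindent\emph{Choice of $y^d$ and $v^d$.} We will have
 $v^d=A_d(y^d)$, possibly after a change of $A_d$ which preserves the above
 properties. If $d$ is odd, use continuity to obtain \eqref{eq:gen} and
 \begin{equation}\label{eq:odd}
  |(y^d,v^d)-(\one_d,-e_d)|\leq1/d .
 \end{equation}

 If $d$ is even, consider the maximal monotone operator
 $A_d+\Gamma_d+N_{\{x_d\geq0\}}$ on $(\R^d,\norm\cdot_\infty)$. It contains
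 $t_0=(y^1,v^1-\beta_1e_2+\Gamma y^1)$. By Theorem~\ref{th:ms},
 Lemma~\ref{lm:bd} and compactness, it contains a point $\bar t^{\,d}=(y,y^*)$
 with
 \begin{equation}\label{eq:even}
  r(\bar t^{\,d}-z^d)=0,\qquad|\bar t^{\,d}-z^d|\leq3|z^d-t_0|+2 .
 \end{equation}
 Write $\bar t^{\,d}-z^d=(h,h^*)$. Then
 $-\inner h{h^*}=\norm h_\infty^2=\norm{h^*}_1^2$, so $h_d^*\neq0$ forces
 $h_dh_d^*<0$. Since $h_d=y_d\geq0$, we get $y_d^*=h_d^*\leq0$. Also
 \[
  v:=y^*-\Gamma y=A_d(y)-\nu e_d,\qquad\text{with }\nu\geq0,\ \nu y_d=0 .
 \]
 If $y_d>0$, then $v=A_d(y)$ and $v_d<0$. If $y_d=0$, take a small $\delta>0$.
 Then take $y'\notin F_d$ with $y'_d=0$, so close to $y$ that
 $v'=A_d(y')-(\nu+\delta)e_d$ is close to $v$ and $v'_d<0$. By item 2 of
 Lemma~\ref{lm:adm}, we can change $A_d$ off $F_d$ so that $A_d(y')=v'$. In
 either case, a small perturbation of the argument gives $y^d$ and
 $v^d=A_d(y^d)$ satisfying \eqref{eq:gen} and
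 \begin{equation}\label{eq:near}
  |t^d-\bar t^{\,d}|\leq1/d,\qquad\text{where }t^d=(y^d,v^d+\Gamma y^d).
 \end{equation}

 \medskip\noindent\emph{Choice of $A_{d+1}$ and $\beta_d$.} Let
 $E:\R^{d+1}\to\R^d$ delete the $d$-th coordinate, and define on $\R^{d+1}$
 \[
  P(x)=E^{\mathsf T}A_d(Ex),\qquad Q(x)=A_d(x_1,\dots,x_d)+x_{d+1}e_{d+1}.
 \]
 Both $P+\Gamma_d$ and $Q+\Gamma_d$ are direct sums of admissible maps, hence
 admissible. Put $F=F_{d+1}\setminus\{y^d\}$. All points of $F$ satisfy
 $x_d\geq x_{d+1}\geq0$. We have $Ey^{m,k}=y^{m,k}$ for $k<d$, and
 $Ey^{m,k}=y^{m,k-1}$ for $k\in\{d,d+1\}$, $m<k$. Hence $P$ takes on $F$ the
 values required of $A_{d+1}$, except that
 \[
  P(y^{m,d-1})=v^m-\beta_me_{d+1},\qquad
  P(y^{d,d+1})=v^d+v^d_d(e_{d+1}-e_d).
 \]
 At these exceptional points $x_d=x_{d+1}$, and the required value is obtained
 by adding a nonnegative multiple of $e_{d+1}-e_d$. By repeated use of item 2
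 of Lemma~\ref{lm:adm}, we may therefore assume that $P$ takes the required
 values on all of $F$.

 Let $H=\{x_{d+1}=0\}$. On $F\cap H$ the map $Q$ takes the required values,
 except that $-\beta_me_{d+1}$ must be added at $y^{m,d}$, $m<d$. Apply item 2
 of the lemma to the set $(F\cap H)\cup\{y^d\}\subset H$. We may then assume
 that $Q=P$ on $F\cap H$, while still $Q(y^d)=v^d$. Item 3, with $y=y^d$, now
 gives $\beta_d$ and $A_{d+1}$. This completes the induction.

 \medskip\noindent\emph{The operator.} Let $T_0\subset Z$ consist of the points
 \[
  t^{m,k}=(y^{m,k},\;v^m-\beta_me_{k+1}+\Gamma y^{m,k}),\qquad
  1\leq m\leq k<\infty .
 \]
 Any three of them lie in the graph of $A_d+\Gamma_{d-1}$ for large $d$. So
 $T_0$ is $\lambda_0$-sectorial. Let $T$ be a maximal monotone extension of
 $T_0$. Put
 $\zeta^m=(y^{m,\infty},v^m+\Gamma y^{m,\infty})\in\ell_\infty\times\ell_1$.
 For $z=(x,x^*)\in Z$, the term $-\beta_me_{k+1}$ contributes $\beta_mx_{k+1}$
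 to $\pi(t^{m,k}-z)$. Since $x\in c_0$,
 \begin{equation}\label{eq:lim}
  \lim_{k\to\infty}\pi(t^{m,k}-z)=\pi(\zeta^m-z).
 \end{equation}

 Let $d\to\infty$ through even integers such that $z^d\to z$. By
 \eqref{eq:even} and \eqref{eq:near}, the points $t^d$ are bounded and
 $\limsup\pi(t^d-z)\leq0$. Moreover,
 \[
  \pi(\zeta^d-z)-\pi(t^d-z)
  =y^d_d\sum_{i>d}\big(2^{-i}(y^d_d-x_i)-x_i^*\big)\longrightarrow0 .
 \]
 Together with \eqref{eq:lim}, this shows that $g_{T_0}(z)\geq0$. Thus
 $\pi\leq\varphi_{T_0}\leq\varphi_T$, and Fitzpatrick's theorem gives
 $g_{T_0}=g_T$. As a function of any one $t_i$, the left side of
 \eqref{eq:sec} has the form $(1+\lambda)\pi(t_i-z)+\text{const}$ with
 $z\in Z$. Its infimum over $T$ therefore equals its infimum over $T_0$.
 Applying this to the three variables in turn, we see that $T$ is
 $\lambda_0$-sectorial.

 Finally let $z\in T$. By \eqref{eq:lim}, $\pi(\zeta^d-z)\geq0$ for all $d$.
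 Along odd $d$, \eqref{eq:odd} gives $|\zeta^d-(\one,\Gamma\one-e_d)|\to0$.
 Hence
 \[
  \pi\big((\one,\Gamma\one)-z\big)\geq1,\qquad\forall z\in T,
 \]
 and $T$ violates (NI).
\end{proof}

\section{Earlier contributions and sharpness}

Several of the devices used above are borrowed.
\begin{enumerate}
\item Staircases are modelled on James' triangular sequences in non-reflexive
 spaces~\cite{jam}. Ramsey's theorem is applied as in the theory of spreading
 models of Brunel and Sucheston~\cite{bru-suc}.
\item The iteration in the proof of Theorem~\ref{th:char} adapts the one by
 which Marques Alves and Svaiter~\cite{ms-br} obtained the
 Br\o ndsted--Rockafellar property.
\item Lemma~\ref{lm:ext} is an extension result of the kind proved by Debrunner
 and Flor~\cite{df} for monotone sets. The induction step of
 Lemma~\ref{lm:elim} is the star--mesh transformation of network theory.
\item Monotone sets with $g_{T_0}\geq0$ were studied by Mart\'inez-Legaz and
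 Svaiter~\cite{mls}. The logarithmic cut-off of Appendix~\ref{ap:1} is
 classical.
\end{enumerate}

Gossez's operator~\cite{gos72}, $G:\ell_1\to\ell_\infty$,
$(Gx)_i=\sum_{j>i}x_j-\sum_{j<i}x_j$, is everywhere defined and boundedly
maximal, and $(e_n,Ge_n)$ is a staircase of it. So Theorem~\ref{th:main}, which
holds for every $\lambda<1$, fails for $\lambda=1$. The operator of
Theorem~\ref{th:ex} has no staircase and is not boundedly maximal. Hence
neither condition of Theorem~\ref{th:char} implies the other.

One question is left open. Theorem~\ref{th:ex} is proved only for some
$\lambda_0<1$. We do not know whether a maximal monotone operator which is
$3$-cyclically monotone, or angle-bounded, is always boundedly maximal.

\appendix

\section{Proof of Lemma~\ref{lm:adm}}\label{ap:1}

\begin{proof}[Proof of item 1]
 Fix a triangle $a_1a_2a_3$ in $\R^2$ and a disc $B$ centered at $0$ such that
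 $2B$ lies in the triangle. In this proof $c$ denotes constants which depend
 only on these data. Given $x_1,x_2,x_3\in\R^d$, write $x_i=x_0+Ma_i$ with $M$
 linear, and put $p(x)=M^{\mathsf T}P(x_0+Mx)$. Then $q_{p'(x)}\geq0$, and in
 particular $p$ is monotone. The two cyclic sums $\Theta,\Theta'$ in
 \eqref{eq:sec} are the same for the points $(x_i,P(x_i))$ and
 $(a_i,p(a_i))$.

 Let $x\mapsto b+Sx+\omega Jx$ be the affine map which agrees with $p$ at the
 vertices, where $S$ is symmetric and $J$ is the rotation by a right angle. By
 \eqref{eq:sym}, $\Sigma=\Theta+\Theta'$ is the sum of the three nonnegative
 numbers $\inner{S(a_i-a_j)}{a_i-a_j}$. These numbers determine $S$ linearly,
 so $\norm S\leq c\Sigma$. Moreover, with $a_4=a_1$,
 \[
  \Theta-\Theta'=\sum_i\inner{a_i-a_{i+1}}{p(a_i)+p(a_{i+1})}
  =2\omega\sum_i\inner{a_i}{Ja_{i+1}} .
 \]
 The map $f=p-b-\omega J$ is monotone and $f(a_i)=Sa_i$. Hence
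 $\inner{a_i-x}{f(x)}\leq c\Sigma$ for $x\in B$ and all $i$. As $x+B$ lies in
 the triangle, $|f|_2\leq c\Sigma$ on $B$. By the divergence theorem, the mean
 of $f'$ over $B$ has norm at most $c\Sigma$. Averaging $q_{p'(x)}\geq0$ over
 $B$, we get $2\omega\inner{Jh}k\leq c\Sigma$ for all unit vectors $h,k$. So
 $|\omega|\leq c\Sigma$, and $\Theta'-\Theta\leq c(\Theta+\Theta')$ with
 $c\geq1$. This is \eqref{eq:sec} with $\lambda_0=(c-1)/(c+1)$.
\end{proof}

For the other two items fix a smooth nondecreasing $\chi:\R\to[0,1]$ with
$\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. For a $C^2$
function $f$, the derivative of $\chi(f)\nabla f$ is
\begin{equation}\label{eq:hess}
 \chi'(f)\,\nabla f\,\nabla f^{\mathsf T}+\chi(f)\,\nabla^2f .
\end{equation}
Note that $q_M$ is linear in $M$, and that $q_M\geq0$ when $M$ is symmetric and
positive semidefinite.

\begin{proof}[Proof of item 2]
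 Let $w$ be smooth with compact support, equal to $1$ near $y$ and to $0$ on
 $F\setminus\{y\}$. For $\eta>0$ put
 \[
  f(x)=w(x)+\inner{x-y}n/\eta,\qquad R=P+\eta\,\chi(f)\nabla f .
 \]
 Then $R(y)=P(y)+n$. On $F\setminus\{y\}$ we have $f\leq0$, so $R=P$ there. By
 \eqref{eq:hess}, $R'-P'$ is bounded, and it is the sum of a positive
 semidefinite matrix and $\eta\chi(f)\nabla^2w$. Hence $R$ is admissible for
 small $\eta$.
\end{proof}

\begin{proof}[Proof of item 3]
 We first modify $Q$. For large $L$ let
 \[
  \psi(x)=\chi\Big(\frac{\log|x|_2}L\Big)
  +\sum_{a\in F\cap H}\chi\Big(-\frac{\log|x-a|_2}L\Big).
 \]
 The summands extend to smooth functions, whose supports are disjoint and do
 not contain $y$. As $P-Q$ is Lipschitz and vanishes on $F\cap H$, we have
 $|P-Q|_2|\nabla\psi|_2=O(1/L)$ uniformly. The derivative of $Q+\psi(P-Q)$ is
 thus within $O(1/L)$ of a convex combination of $P'$ and $Q'$, and this map is
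 admissible for large $L$. Replace $Q$ by it. Then $Q(y)$ is unchanged, and
 $\Omega=\operatorname{supp}(Q-P)\cup\{y\}$ is compact and disjoint from
 $F\cap H$.

 Let $w$ be smooth with compact support, equal to $1$ on a neighborhood of
 $\Omega\cap H$ and to $-1$ on $F$. Choose $\mu>0$ such that $P$ and $Q$ are
 admissible with constant $3\mu$, and then $\eta>0$ with
 $\eta\norm{\nabla^2w}\leq\mu$ everywhere. For a new large parameter $L$, let
 $b:\R\to\R$ be a convex nonincreasing $C^2$ function, with $b'$ and $b''$
 bounded, such that
 \[
  b(\theta)=-\frac1L\log(\theta+e^{-L}),\qquad\theta\geq0 .
 \]
 Thus $b(0)=1$, and $b''=L(b')^2$ on $[0,\infty)$. Writing $b$ for $b(x_d)$,
 define
 \[
  f=w+b,\qquad R=P+\chi(b)(Q-P)+\eta\,\chi(f)\nabla f .
 \]
 On $F$ we have $f\leq0$. On $F\cap H$ we have $Q=P$, and on $F\setminus H$ we
 have $\chi(b)=0$ if $L$ is large. So $R=P$ on $F$. Also
 $R(y)=Q(y)+\eta b'(0)e_d$, with $b'(0)<0$.

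 It remains to check that $R$ is admissible. Its derivative is bounded. By
 \eqref{eq:hess}, it is the sum of a convex combination of $P'$ and $Q'$, a
 positive semidefinite matrix, the matrix $\eta\chi(f)\nabla^2w$, and
 \[
  M=\chi'(b)\,b'\,(Q-P)\,e_d^{\mathsf T}
  +\eta\,\chi(f)\,b''\,e_de_d^{\mathsf T}.
 \]
 With $\sigma^2=|h|_2^2+|k|_2^2$, it therefore suffices to show that
 $q_M(h,k)\geq-\mu\sigma^2$. This is clear where the first term of $M$
 vanishes. Elsewhere $x\in\Omega$ and $\frac12<b<1$, so $0<x_d<e^{-L/2}$. For
 large $L$ this forces $w(x)=1$, and hence $\chi(f)=1$. With
 $\rho^2=h_d^2+k_d^2$ we then have
 \[
  q_M(h,k)\geq-c\,|b'|\rho\sigma+\eta L(b')^2\rho^2
  \geq-\frac{c^2}{4\eta L}\,\sigma^2,
 \]
 where $c$ does not depend on $L$. Taking $L$ large ends the proof.
\end{proof}

\end{document}
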